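\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\vol}{vol}

\title[Height densities and Hodge index inequalities]{Height densities and sharp arithmetic Hodge index inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the height of a smooth projective variety with respect to a nef adelic line bundle has a canonical density against any K\"ahler form in its class, and that these densities bound all mixed arithmetic intersection numbers from below. We deduce an arithmetic Hodge index theorem with a remainder term, a relative Khovanskii--Teissier inequality, and an arithmetic characterization of $J$-semistability. As an application, we obtain a sharp bound for the absolute value of the Beilinson--Bloch height of a generalized Ceresa cycle.
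\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a geometrically integral projective variety of dimension $n\geq1$ over a number field $K\subset\CC$. For a nef adelic line bundle $\bar L$ on $X$ with $L$ big, the normalized height of $X$ is
\[
h_{\bar L}(X)=\frac{\bar L^{n+1}}{(n+1)L^n}.
\]
Here and below, arithmetic intersection numbers are divided by $[K:\QQ]$.

Our motivation is the following case. Let $V$ be a geometrically integral subvariety of dimension $d$ of an abelian variety $A$, and let $\bar L$ be an ample, symmetric, rigidified line bundle on $A$ with its canonical metric. Let $\bar B^{\pm}$ be the pull-back of $\bar L$ by $(x,y)\mapsto x\pm y$. Extending a formula of Zhang for curves \cite{Zhang10}, Gu computed the Beilinson--Bloch height of Fourier type of the generalized Ceresa cycle $\mathrm{Ce}(V)=\frac12(V-[-1]_*V)$. His result \cite[Theorem~1.3]{Gu} can be written as
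\begin{equation}\label{eq:gu}
h_{\mathrm{BB},\mathcal F}(\mathrm{Ce}(V))
=\frac{(-1)^d}{(2d+1)!}\Bigl(\frac{\bar B^+-\bar B^-}{2}\Bigr)^{2d+1}\cdot[V\times V].
\end{equation}
He conjectures that this number is non-negative, as the arithmetic standard conjecture of Hodge type predicts. This would be a linear inequality among intersection numbers of nef adelic line bundles.

We do not prove Gu's conjecture. We give a general method for proving linear inequalities among such numbers, which reduces them to pointwise inequalities among differential forms on $X(\CC)$. For \eqref{eq:gu} it bounds the size, but does not determine the sign.

Suppose that $X$ is smooth. A \textit{K\"ahler pair} $(\bar L,\omega)$ consists of a nef adelic line bundle $\bar L$ and a K\"ahler form $\omega$ on $X(\CC)$ in the class $c_1(L)$. In particular $L$ is ample. The form $\omega$ need not be related to the metrics of $\bar L$, and all our applications come from the freedom to choose it.

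\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be smooth. To each K\"ahler pair $(\bar L,\omega)$ there is canonically attached a Borel function $G_{\bar L,\omega}$ on $X(\CC)$, bounded independently of $\omega$ and non-negative almost everywhere, with the following properties.
\begin{itemize}
\item[(1)] We have
\[
\bar L^{n+1}=(n+1)\int_{X(\CC)}G_{\bar L,\omega}\,\omega^n.
\]
\item[(2)] For K\"ahler pairs $(\bar L,\omega)$, $(\bar M,\chi)$ and $a\in\QQ_{>0}$, we have
\[
G_{a\bar L,a\omega}=aG_{\bar L,\omega},\qquad
G_{\bar L+\bar M,\omega+\chi}\geq G_{\bar L,\omega}+G_{\bar M,\chi}.
\]
\item[(3)] For any K\"ahler pairs $(\bar L_0,\omega_0),\ldots,(\bar L_n,\omega_n)$, we have
\[
\bar L_0\cdots\bar L_n\geq\sum_{i=0}^n\int_{X(\CC)}G_{\bar L_i,\omega_i}\bigwedge_{j\neq i}\omega_j.
\]
\end{itemize}
\end{thm}

We call $G_{\bar L,\omega}$ the \textit{height density}. By (1), the inequality (3) is an equality when all the pairs coincide. Pure powers can therefore be used with either sign, which gives the following principle.

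\begin{cor}\label{cor:transfer}
Let $X$ be smooth, and let $L_1,\ldots,L_r$ be ample. Let $P\in\RR[x_1,\ldots,x_r]$ be homogeneous of degree $n+1$, with non-negative coefficients except possibly those of the $x_i^{n+1}$. Suppose that there are K\"ahler forms $\omega_i\in c_1(L_i)$ for which the top degree forms
\[
\frac{\partial P}{\partial x_i}(\omega_1,\ldots,\omega_r),\qquad 1\leq i\leq r,
\]
are everywhere non-negative. Then $P(\bar L_1,\ldots,\bar L_r)\geq0$ for all nef adelic metrics on $L_1,\ldots,L_r$.
\end{cor}

Our first application strengthens the arithmetic Hodge index inequality $\bar D^2\cdot\bar L^{n-1}\leq0$ of Faltings, Hriljac, Moriwaki and Yuan--Zhang; see \cite{YZ17}.

\begin{cor}\label{cor:hodge}
Let $X$ be smooth, let $(\bar L,\omega)$ be a K\"ahler pair, and let $\bar D$ be an integrable adelic line bundle with $D\cdot L^{n-1}=0$. Let $\alpha$ be the $\omega$-harmonic form in $c_1(D)$, and let $|\alpha|^2$ be the sum of the squares of its eigenvalues with respect to $\omega$. Then
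\[
\bar D^2\cdot\bar L^{n-1}\leq-\frac1n\int_{X(\CC)}G_{\bar L,\omega}\,|\alpha|^2\,\omega^n.
\]
\end{cor}

In the remaining applications the density disappears from the statement.

\begin{cor}\label{cor:KT}
Let $\bar L_0,\ldots,\bar L_n$ be nef adelic line bundles on $X$ with $L_0,\ldots,L_n$ big. Here $X$ may be singular. Then
\begin{equation}\label{eq:KT}
\bar L_0\cdots\bar L_n\geq\sum_{i=0}^nh_{\bar L_i}(X)\prod_{j\neq i}(L_j^n)^{1/n}.
\end{equation}
If $X_\CC$ is homogeneous, for instance an abelian variety, and the $L_i$ are ample, then
\begin{equation}\label{eq:homogeneous}
\bar L_0\cdots\bar L_n\geq\sum_{i=0}^nh_{\bar L_i}(X)\,(L_0\cdots L_{i-1}\cdot L_{i+1}\cdots L_n),
\end{equation}
and $h_{\bar L_0+\bar L_1}(X)\geq h_{\bar L_0}(X)+h_{\bar L_1}(X)$.
\end{cor}

\begin{rmk}
By the inequality of arithmetic and geometric means, \eqref{eq:KT} implies the arithmetic Khovanskii--Teissier inequality $\bar L_0\cdots\bar L_n\geq\prod_i(\bar L_i^{n+1})^{1/(n+1)}$; see \cite{Yuan09,Ikoma}. The case $\bar L_1=\cdots=\bar L_n$ of \eqref{eq:KT} is H.~Chen's relative isoperimetric inequality \cite{HChen18}. He also proved superadditivity of the normalized height on a general variety, up to a factor depending on the geometric volumes \cite{HChen16}.
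\end{rmk}

The stronger inequality \eqref{eq:homogeneous} fails in general. We determine exactly when its basic consequence, the monotonicity of the normalized height, holds. For ample $L,M$ with nef adelic metrics, put
\[
\lambda=\frac{M\cdot L^{n-1}}{L^n},\qquad
J(\bar L,\bar M)=\bar M\cdot\bar L^n-\frac n{n+1}\,\lambda\,\bar L^{n+1}.
\]
Then $J(\bar L,\bar M)/L^n$ is the derivative of $h_{\bar L+s\bar M}(X)$ at $s=0$. The usual Hodge index inequality, applied to $\bar M-\lambda\bar L$, gives $\bar M\cdot\bar L^n\geq\frac12\lambda\bar L^{n+1}$. The question is whether $\frac12$ can be replaced by $\frac n{n+1}$.

\begin{thm}\label{thm:J}
Let $X$ be smooth, and let $L,M$ be ample. The following are equivalent.
\begin{itemize}
\item[(1)] For every subvariety $Y\subset X_{\bar K}$ of dimension $1\leq p\leq n-1$,
\[
p\,(M\cdot L^{p-1}\cdot Y)\leq n\lambda\,(L^p\cdot Y).
\]
\item[(2)] Over every finite extension of $K$, we have $J(\bar L,\bar M)\geq0$ for all nef adelic metrics on $L$ and $M$.
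\item[(3)] Over every finite extension of $K$, the numbers $J(\bar L,\bar M)$ are bounded below as these metrics vary.
\end{itemize}
\end{thm}

Condition (1) is the semistable form of the condition of Lejmi and Sz\'ekelyhidi \cite{LS} for the $J$-equation.

Finally we return to \eqref{eq:gu}. Write $*$ for the Pontryagin product and $V^-=[-1]_*V$. Define
\[
\Delta_L(V)=2\binom{2d+1}{d}\deg_L(V)\,\bigl(\bar L^{d+1}\cdot[V]\bigr)
-\frac12\,\bar L^{2d+1}\cdot\bigl([V*V]+[V*V^-]\bigr).
\]
For a point this vanishes by the parallelogram law. In positive dimension, the failure of that law controls the Beilinson--Bloch height.

\begin{cor}\label{cor:ceresa}
For every abelian variety $A$ and every geometrically integral subvariety $V$ of dimension $d\geq1$, we have
\[
\bigl|h_{\mathrm{BB},\mathcal F}(\mathrm{Ce}(V))\bigr|\leq\frac{\Delta_L(V)}{(2d+1)!}.
\]
Equality holds when $V$ is a translate of an abelian subvariety.
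\end{cor}

\begin{rmk}
The proof of Theorem~\ref{thm:main} combines several known ideas. The filtration by minima and its volume formula are due to Boucksom and Chen \cite{BC}. The function that we attach to this filtration is essentially the initial speed of the associated geodesic ray, studied by Ross and Witt Nystr\"om \cite{RWN}, and Proposition~\ref{prop:contact} is a variant of a theorem of Hisamoto \cite{Hisamoto}, which builds on work of Berman. Finski \cite{Finski} uses geodesic rays of Harder--Narasimhan filtrations to study complex fibrations. Bounding heights by weights of resultants is in the tradition of \cite{CH,Zhang96,EF}, and bounding weights by Bergman kernels follows Donaldson \cite{Donaldson}. For other recent relations between heights and Monge--Amp\`ere equations, see \cite{Zhang26}.
\end{rmk}

\subsection{Conventions}
We write tensor products additively and allow $\QQ$-line bundles. The complex manifold $X(\CC)$ is always taken with respect to the fixed embedding $K\subset\CC$, and integrals without a domain are over $X(\CC)$. We normalize $dd^c$ so that the curvature of a metric is locally $-dd^c\log|s|^2$.

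\section{Notations}\label{sec:notations}
In this section and the next two, $X$ is smooth.

\subsection{Adelic line bundles and the Deligne pairing}
We use adelic line bundles on projective varieties in the sense of \cite{Zhang95}. We call $\bar L$ \textit{nef} if it is a uniform limit of metrics induced by nef hermitian $\QQ$-line bundles on projective models; this is called strongly nef in \cite{YZ}. An \textit{integrable} bundle is a difference of two nef ones. For $c\in\RR$, let $\bar L(c)$ be obtained by multiplying all archimedean metrics by $e^{-c}$. Thus
\[
\bar L_0(c)\cdot\bar L_1\cdots\bar L_n=\bar L_0\cdots\bar L_n+c\,(L_1\cdots L_n).
\]

Let $\bar H_0,\ldots,\bar H_n$ be nef, with each $H_i$ very ample, and put $d_i=\prod_{j\neq i}H_j$. The Deligne pairing $\Lambda=\langle H_0,\ldots,H_n\rangle$ is a one-dimensional $K$-vector space with a norm at every place. Its normalized arithmetic degree is $\bar H_0\cdots\bar H_n$. Sections $s_i$ of $H_i$ without a common zero define a generator $\langle s_0,\ldots,s_n\rangle$. Its formation commutes with base change, and it is homogeneous of degree $d_i$ in $s_i$. At each place $v$,
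\begin{equation}\label{eq:deligne}
\log\|\langle s_0,\ldots,s_n\rangle\|_v
=\sum_{i=0}^n\int_{Z_{i,v}^{\mathrm{an}}}\log\|s_i\|_v\;c_1(\bar H_0)\cdots c_1(\bar H_{i-1}),
\end{equation}
where $Z_i=\operatorname{div}(s_{i+1})\cdots\operatorname{div}(s_n)$. The measure in the $i$-th term is positive of mass $d_i$. Formula \eqref{eq:deligne} is local and applies to any semipositive metrics at $v$. Multiplying the metric of $H_i$ by $e^{-\psi}$ multiplies the norm of $\Lambda$ by
\begin{equation}\label{eq:change}
\exp\Bigl(-\int_{X_v^{\mathrm{an}}}\psi\prod_{j\neq i}c_1(\bar H_j)\Bigr).
\end{equation}
See \cite[\S8]{BE} and \cite[Chapter~4]{YZ}.

\subsection{The filtration by minima}
Let $\bar L$ be nef, with $L$ an ample line bundle. Let $F^tH^0(X,mL)$ be the $K$-span of the sections whose supremum norm is at most $1$ at all finite places and at most $e^{-t}$ at all infinite places. Set
\[
W^t_m=W^t_m(\bar L)=F^{mt}H^0(X,mL)\otimes_K\CC.
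\]
Supremum norms are submultiplicative, so $W^t=\bigoplus_mW_m^t$ is a graded algebra, and
\begin{equation}\label{eq:multiplicative}
W^t_m(\bar L)\cdot W^{t'}_m(\bar M)\subset W^{t+t'}_m(\bar L+\bar M).
\end{equation}
Let $e$ be the supremum of the $t$ such that $W^t_m\neq0$ for some $m\geq1$. We use three results of \cite[\S\S1--2]{BC}.
\begin{itemize}
\item The number $e$ is finite.
\item For $t<e$ the algebra $W^t$ contains an ample series. Hence $W^t_m$ defines a birational map for sufficiently divisible $m$, and the limit $\vol(W^t)=\lim_m n!\,m^{-n}\dim W^t_m$ exists.
\item The arithmetic volume of $\bar L$, divided by $[K:\QQ]$, is $(n+1)\int_0^\infty\vol(W^t)\,dt$.
\end{itemize}
For a nef bundle, the arithmetic volume is the top self-intersection number by the arithmetic Hilbert--Samuel formula \cite[Theorem~5.2.2]{YZ}. Applying this to $\bar L(c)$ gives
\begin{equation}\label{eq:HS}
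\bar L^{n+1}+(n+1)cL^n=(n+1)\int_{-c}^\infty\vol(W^t)\,dt\qquad(c\geq0).
\end{equation}
Since the section ring of $L$ is finitely generated, we can fix $T>\max(e,0)$ such that $W_m^{-T}=H^0(X,mL)_\CC$ for all $m\geq1$.

\subsection{Bergman functions and Monge--Amp\`ere measures}
Let $\omega\in c_1(L)$ be K\"ahler, and let $|\cdot|$ be a smooth metric on $L_\CC$ with curvature $\omega$. Give $H^0(X,mL)_\CC$ the $L^2$-norm defined by $|\cdot|$ and $\omega^n/n!$. The \textit{Bergman function} of a subspace is $\sum_a|e_a|^2$, where $(e_a)$ is an orthonormal basis of it. Its value at $x$ is the maximum of $|s(x)|^2$ over the unit sphere of the subspace. The Bergman function $B_m$ of the whole space satisfies \cite{Zelditch}
\begin{equation}\label{eq:bergman}
m^{-n}B_m\longrightarrow1\quad\text{in }C^\infty(X(\CC)).
\end{equation}

For an $\omega$-plurisubharmonic function $u$, let $\mathrm{MA}(u)$ be the non-pluripolar measure $\langle(\omega+dd^cu)^n\rangle$. We use two properties.
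\begin{itemize}
\item[(a)] If $u_j$ increases to $u$ almost everywhere, then $\int\mathrm{MA}(u)\leq\liminf_j\int\mathrm{MA}(u_j)$; see \cite[Theorem~2.3]{DDL}.
\item[(b)] If $u\leq0$, then $\mathrm{MA}(u)$ and $\omega^n$ have the same restriction to $\{u=0\}$. This is a case of the main theorem of \cite{DT}.
\end{itemize}

\section{The height density}\label{sec:density}
Fix a K\"ahler pair $(\bar L,\omega)$, with $L$ a line bundle. The density at $x$ measures how arithmetically small a section can be while it peaks at $x$ for the auxiliary metric $|\cdot|$.

\begin{defn}
For $t\in\RR$ and $x\in X(\CC)$, put
\[
u_t(x)=\sup\Bigl\{\frac1m\log|s(x)|^2:\ m\geq1,\ s\in W_m^t,\ \sup_{X(\CC)}|s|\leq1\Bigr\}\in[-\infty,0].
\]
Let $C_t=\{u_t=0\}$, and define
\[
G_{\bar L,\omega}(x)=\sup\{t:x\in C_t\}.
\]
\end{defn}

Rescaling $|\cdot|$ does not change $u_t$. The function $u_t$ is lower semicontinuous, so the $C_t$ form a decreasing family of Borel sets. We have $C_T=\emptyset$.

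Let $B^t_m$ be the Bergman function of $W_m^t$, and put $\rho^t_m=B_m^t/B_m\in[0,1]$. A section of $L^2$-norm one satisfies $\sup|s|^2\leq\sup B_m$. Therefore
\begin{equation}\label{eq:peak}
\rho_m^t(x)\leq\frac{\sup B_m}{B_m(x)}\,e^{mu_t(x)}.
\end{equation}
Since $\rho^{-T}_m=1$, this and \eqref{eq:bergman} give $C_{-T}=X(\CC)$. Hence $G=G_{\bar L,\omega}$ is a Borel function with $|G|\leq T$, and
\begin{equation}\label{eq:layer}
G=-T+\int_{-T}^T\mathbf 1_{C_t}\,dt.
\end{equation}
Note that $T$ does not depend on $\omega$.

\begin{prop}\label{prop:contact}
For $t\neq e$, the following assertions hold.
\begin{itemize}
\item[(1)] $\vol(W^t)=\int_{C_t}\omega^n$.
\item[(2)] $\rho_m^t\to\mathbf 1_{C_t}$ in $L^1(X(\CC))$ as $m\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
For $t>e$ all the terms vanish, so assume $t<e$. We first show that
\begin{equation}\label{eq:contact}
\int_{C_t}\omega^n\leq\vol(W^t).
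\end{equation}
Let $v_m$ be the supremum in the definition of $u_t$, taken for a fixed $m$. For sufficiently divisible $m$ it is $\omega$-plurisubharmonic and differs from $\frac1m\log B_m^t$ by a bounded function. On a log resolution of the base ideal of $W^t_m$, write $mL=P_m+E_m$, with $P_m$ the moving part. The pull-back of $\omega+dd^cv_m$ is the sum of $\frac1m[E_m]$ and a positive current with bounded potentials in the class $\frac1mc_1(P_m)$. Thus
\[
\int\mathrm{MA}(v_m)=m^{-n}P_m^n.
\]
As $W_m^t$ defines a birational map, $P_m^n$ is the degree of its image. The homogeneous coordinate ring of the image is contained in $\bigoplus_kW^t_{km}$, so $m^{-n}P_m^n\leq\vol(W^t)$.

Taking powers of sections shows that $v_{j!}$ increases to $u_t$. Let $u$ be the upper semicontinuous regularization of $u_t$. It is $\omega$-plurisubharmonic, agrees with $u_t$ almost everywhere, and satisfies $u\leq0$ and $u|_{C_t}=0$. By (b) and (a),
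\[
\int_{C_t}\omega^n\leq\int\mathrm{MA}(u)\leq\liminf_j\int\mathrm{MA}(v_{j!})\leq\vol(W^t).
\]
This is \eqref{eq:contact}.

By \eqref{eq:peak}, $\rho_m^t\to0$ pointwise outside $C_t$. By \eqref{eq:bergman} and $\int B_m^t\,\omega^n=n!\dim W^t_m$, we have $\int\rho_m^t\,\omega^n\to\vol(W^t)$. Dominated convergence now gives
\begin{align*}
\int|\mathbf 1_{C_t}-\rho_m^t|\,\omega^n
&=\int_{C_t}\omega^n-\int\rho_m^t\,\omega^n+2\int_{X(\CC)\setminus C_t}\rho_m^t\,\omega^n\\
&\longrightarrow\int_{C_t}\omega^n-\vol(W^t).
\end{align*}
The limit is non-negative, and it is non-positive by \eqref{eq:contact}. Both assertions follow.
\end{proof}

Let $t_1,\ldots,t_N$ be the jumps of the filtration $F^\bullet H^0(X,mL)$, counted with multiplicity. Choose an orthonormal basis $(e_a)$ of $H^0(X,mL)_\CC$ such that $F^t\otimes\CC$ is spanned by the $e_a$ with $t_a\geq t$. Define
\begin{equation}\label{eq:Gm}
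G_m=\frac1m\,\frac{\sum_at_a|e_a|^2}{\sum_a|e_a|^2}=-T+\int_{-T}^T\rho_m^t\,dt.
\end{equation}
Comparing with \eqref{eq:layer} and using dominated convergence in $t$, we obtain:

\begin{cor}\label{cor:convergence}
The functions $G_m$ converge to $G_{\bar L,\omega}$ in $L^1(X(\CC))$.
\end{cor}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{The volume formula and superadditivity}
By \eqref{eq:HS} and Proposition~\ref{prop:contact}(1), for every $c\geq0$,
\[
\bar L^{n+1}+(n+1)cL^n=(n+1)\int\max(G+c,0)\,\omega^n.
\]
Taking $c=T$ gives Theorem~\ref{thm:main}(1). Taking $c=0$ then gives $\int\max(G,0)\,\omega^n=\int G\,\omega^n$, so $G\geq0$ almost everywhere.

Since we may take powers of sections, $u_t$ is unchanged if $m$ is restricted to the multiples of a fixed integer. This gives $G_{a\bar L,a\omega}=aG_{\bar L,\omega}$ for integers $a\geq1$, and we use this formula to define the density of a $\QQ$-line bundle. For the same reason, \eqref{eq:multiplicative} gives
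\[
u_{t+t'}(\bar L+\bar M,\omega+\chi)\geq u_t(\bar L,\omega)+u_{t'}(\bar M,\chi).
\]
The left side therefore vanishes wherever both terms on the right do. This proves Theorem~\ref{thm:main}(2).

\subsection{The mixed inequality}
By homogeneity we may assume that the $L_i$ are line bundles. Fix a large $m$, and put
\[
\bar H_i=m\bar L_i,\qquad N_i=h^0(X,H_i),\qquad d_i=m^n\prod_{j\neq i}L_j,\qquad
\Lambda=\langle H_0,\ldots,H_n\rangle.
\]
Let $R(s_0,\ldots,s_n)=\langle s_0,\ldots,s_n\rangle$. This is a $\Lambda$-valued regular function, defined over $K$, on the dense open set of tuples without a common zero. By \eqref{eq:deligne}, at every place $v$ and for sections over $\CC_v$,
\begin{equation}\label{eq:resultant}
\|R(s_0,\ldots,s_n)\|_v\leq\prod_i\|s_i\|_{v,\sup}^{d_i}.
\end{equation}
In particular $R$ is locally bounded over $\CC$. By the Riemann extension theorem and homogeneity, it is a polynomial of multidegree $(d_0,\ldots,d_n)$, the resultant. The bound \eqref{eq:resultant} holds for all tuples by continuity.

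Let $t_{ia}$ and $e_{ia}$, for $1\leq a\leq N_i$, be the jumps and the orthonormal basis in \eqref{eq:Gm} for the pair $(\bar L_i,\omega_i)$, and let $G_{i,m}$ be the resulting function. The sections of norm at most $1$ at all finite places form a lattice. We can therefore choose a $K$-basis $(s_{ia})$ of $H^0(X,H_i)$ in this lattice such that $s_{ia}$ has supremum norm at most $e^{-t_{ia}}$ at all infinite places. Then $F^t$ is spanned by the $s_{ia}$ with $t_{ia}\geq t$. Write
\[
R\Bigl(\sum_ax_{0a}s_{0a},\ldots,\sum_ax_{na}s_{na}\Bigr)=\sum_\beta r_\beta x^\beta,\qquad r_\beta\in\Lambda,
\]
and define
\[
w=\max\Bigl\{\sum_{i,a}\beta_{ia}t_{ia}:r_\beta\neq0\Bigr\}.
\]
We bound $w$ from above by the product formula, and from below on $X(\CC)$.

\begin{lemma}\label{lem:upper}
We have $w\leq\bar H_0\cdots\bar H_n+\sum_id_i\log N_i$.
\end{lemma}

\begin{proof}
Choose $\beta$ attaining the maximum. At a finite place, \eqref{eq:resultant} bounds the polynomial by $1$ on the unit polydisc over $\CC_v$, so $\|r_\beta\|_v\leq1$. At an infinite place it bounds the polynomial by $\prod_iN_i^{d_i}$ on the torus $|x_{ia}|=e^{t_{ia}}$. Cauchy's inequality gives $\|r_\beta\|_v\leq e^{-w}\prod_iN_i^{d_i}$. Computing the arithmetic degree of $\Lambda$ with the nonzero vector $r_\beta$ gives the assertion.
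\end{proof}

Let $B_{j,m}=\sum_a|e_{ja}|^2$, and put $\omega_{j,m}=\omega_j+\frac1mdd^c\log B_{j,m}$.

\begin{lemma}\label{lem:lower}
We have
\[
w\geq m^{n+1}\sum_{i=0}^n\int G_{i,m}\bigwedge_{j\neq i}\omega_{j,m}.
\]
\end{lemma}

\begin{proof}
Fix a generator $\ell$ of $\Lambda$, and write $R=r\ell$ with $r$ a scalar polynomial. Let $z_{ia}$ be independent standard complex Gaussian variables. Consider the random sections and the expectation
\[
S_i(\tau)=\sum_ae^{\tau t_{ia}}z_{ia}e_{ia},\qquad
f(\tau)=\EE\log\bigl|r(S_0(\tau),\ldots,S_n(\tau))\bigr|.
\]
As a function of $\tau\in\CC$, $f$ is finite and subharmonic. It depends only on $\operatorname{Re}\tau$, because the law of each $z_{ia}$ is invariant under rotation. Hence $f$ is convex on $\RR$.

Each $e_{ia}$ is a linear combination of the $s_{ib}$ with $t_{ib}\geq t_{ia}$. So for $\tau\geq0$, the coefficient of $s_{ib}$ in $S_i(\tau)$ is $O(e^{\tau t_{ib}}\sum_a|z_{ia}|)$. By the definition of $w$, this gives $f(\tau)\leq w\tau+O(1)$ as $\tau\to+\infty$. By convexity, the right derivative satisfies
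\begin{equation}\label{eq:slope}
f'(0)\leq w.
\end{equation}

To compute this derivative, give $H_i$ the Fubini--Study metric
\[
\|s\|_\tau^2=\frac{|s|^2}{\sum_ae^{2\tau t_{ia}}|e_{ia}|^2}\qquad(\tau\in\RR),
\]
and give $\Lambda_\CC$ the induced norm. At every point $x$, the variable $\|S_i(\tau)(x)\|_\tau$ is distributed as the absolute value of one standard Gaussian $z$. In \eqref{eq:deligne}, the cycle $Z_i$ is independent of $S_i(\tau)$, and the measure on it has mass $d_i$. Fubini's theorem gives
\[
\EE\log\|R(S_0(\tau),\ldots,S_n(\tau))\|_\tau=\Bigl(\sum_id_i\Bigr)\EE\log|z|,
\]
which does not depend on $\tau$. Therefore $f(\tau)+\log\|\ell\|_\tau$ is constant.

At $\tau=0$, the curvature of the metric on $H_j$ is $m\omega_{j,m}$, and the derivative of $-\log\|\cdot\|_\tau$ on $H_i$ is $mG_{i,m}$. Formula \eqref{eq:change} thus gives
\[
f'(0)=m^{n+1}\sum_i\int G_{i,m}\bigwedge_{j\neq i}\omega_{j,m}.
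\]
We conclude by \eqref{eq:slope}.
\end{proof}

Combining the two lemmas, and using $d_i=O(m^n)$ and $\log N_i=O(\log m)$, we obtain
\[
\bar L_0\cdots\bar L_n\geq\sum_i\int G_{i,m}\bigwedge_{j\neq i}\omega_{j,m}-O\Bigl(\frac{\log m}m\Bigr).
\]
As $m\to\infty$, we have $\omega_{j,m}\to\omega_j$ uniformly by \eqref{eq:bergman}, and $G_{i,m}\to G_{\bar L_i,\omega_i}$ in $L^1$ by Corollary~\ref{cor:convergence}. This proves Theorem~\ref{thm:main}(3).

\section{Inequalities of Hodge index type}\label{sec:applications}
\subsection{First consequences}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
Consider the inequality
\[
P(\bar L_1,\ldots,\bar L_r)\geq\sum_i\int G_{\bar L_i,\omega_i}\,\frac{\partial P}{\partial x_i}(\omega_1,\ldots,\omega_r).
\]
For a monomial it is Theorem~\ref{thm:main}(3), and for a pure power it is an equality by Theorem~\ref{thm:main}(1). It therefore holds for our $P$. Each integrand is non-negative almost everywhere.
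\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hodge}]
The trace of a harmonic $(1,1)$-form is constant, so the trace of $\alpha$ is zero. Hence
\[
(\omega\pm\epsilon\alpha)^n=\Bigl(1-\frac{\epsilon^2}2|\alpha|^2+O(\epsilon^3)\Bigr)\omega^n.
\]
Assume first that $\bar L\pm\epsilon\bar D$ are nef for small rational $\epsilon>0$. Let $G_\pm$ be the densities of the pairs $(\bar L\pm\epsilon\bar D,\omega\pm\epsilon\alpha)$, and put $G=G_{\bar L,\omega}$. They are non-negative almost everywhere, and $G_++G_-\leq2G$ by Theorem~\ref{thm:main}(2). Averaging the two identities of Theorem~\ref{thm:main}(1), we get
\[
\bar L^{n+1}+\binom{n+1}2\epsilon^2\,\bar D^2\cdot\bar L^{n-1}
\leq(n+1)\int G\Bigl(1-\frac{\epsilon^2}2|\alpha|^2\Bigr)\omega^n+O(\epsilon^3).
\]
The constant terms cancel, and the coefficients of $\epsilon^2$ give the assertion.

In general, write $\bar D=\bar D_1-\bar D_2$ with $\bar D_1,\bar D_2$ nef. Choose $k\geq1$ such that $D_3=kL-D_1-D_2$ is ample, and give $D_3$ a nef metric. For rational $\delta>0$, the bundle
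\[
\bar L_\delta=\bar L+\frac\delta k(\bar D_1+\bar D_2+\bar D_3)
\]
has underlying bundle $(1+\delta)L$, and $\bar L_\delta\pm\epsilon\bar D$ are nef for $\epsilon\leq\delta/k$. By superadditivity, $G_{\bar L_\delta,(1+\delta)\omega}\geq G$ almost everywhere. Apply the first case to this pair and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KT}]
For \eqref{eq:KT}, pull back to a resolution and add a small multiple of a nef adelic bundle with ample underlying bundle. By continuity, we may then assume that $X$ is smooth and that the $L_i$ are ample.

Fix a smooth volume form $\mu$ of mass one. By Yau's theorem \cite{Yau}, there are K\"ahler forms $\omega_i\in c_1(L_i)$ with $\omega_i^n=(L_i^n)\mu$. Theorem~\ref{thm:main}(1) gives $\int G_{\bar L_i,\omega_i}\,\mu=h_{\bar L_i}(X)$. The mixed discriminant of $n$ positive hermitian matrices is at least the geometric mean of their determinants, by Alexandrov's inequality. Thus, pointwise,
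\[
\bigwedge_{j\neq i}\omega_j\geq\prod_{j\neq i}(L_j^n)^{1/n}\,\mu.
\]
Since the densities are non-negative almost everywhere, Theorem~\ref{thm:main}(3) gives \eqref{eq:KT}.

If $X_\CC$ is homogeneous, it is the product of an abelian variety and a flag variety by the Borel--Remmert theorem. So a compact connected Lie group acts transitively on it by biholomorphisms. By averaging, choose invariant K\"ahler forms $\omega_i\in c_1(L_i)$. Every product of $n$ of them is the corresponding intersection number times the invariant probability measure, and the same argument gives \eqref{eq:homogeneous}. Applying \eqref{eq:homogeneous} to each term of $(\bar L_0+\bar L_1)^{n+1}$ yields
\[
(\bar L_0+\bar L_1)^{n+1}\geq(n+1)\bigl(h_{\bar L_0}(X)+h_{\bar L_1}(X)\bigr)(L_0+L_1)^n,
\]
which is the last assertion.
\end{proof}

\subsection{Monotonicity of the height}
We use the following theorem of G.~Chen \cite[Theorem~1.1]{GChen}.

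\begin{thm}[G.~Chen]\label{thm:chen}
Let $L,M$ be ample $\QQ$-line bundles on a smooth complex projective variety of dimension $n$, and put $\lambda=M\cdot L^{n-1}/L^n$. Suppose that there is $\delta>0$ such that
\[
p\,(M\cdot L^{p-1}\cdot Y)\leq\bigl(n\lambda-(n-p)\delta\bigr)(L^p\cdot Y)
\]
for all subvarieties $Y$ of dimension $1\leq p\leq n$. Then for every K\"ahler form $\chi\in c_1(M)$ there is a K\"ahler form $\omega\in c_1(L)$ with $\chi\wedge\omega^{n-1}=\lambda\,\omega^n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
Assume (1). It also holds for subvarieties of $X_\CC$, since these specialize to effective cycles over $\bar K$ in the same numerical class. For rational $\delta>0$, the pair $(L,M+\delta L)$ has slope $\lambda+\delta$ and satisfies the hypothesis of Theorem~\ref{thm:chen}. We obtain K\"ahler forms with $\chi\wedge\omega^{n-1}=(\lambda+\delta)\omega^n$. For
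\[
P(x,y)=x^ny-\frac n{n+1}(\lambda+\delta)x^{n+1},
\]
the two partial derivatives at $(\omega,\chi)$ are $0$ and $\omega^n$. Corollary~\ref{cor:transfer} gives $P(\bar L,\bar M+\delta\bar L)\geq0$. Letting $\delta\to0$ proves (2), which clearly implies (3).

Now suppose that (1) fails for a subvariety $Y$ of dimension $p$. Enlarge $K$ so that $Y$ is defined over $K$. Choose a projective model $\cX$ on which $L$ and $M$ extend to nef hermitian $\QQ$-line bundles. Let $\bar L,\bar M$ be the induced adelic bundles, $\cL$ the extension of $L$, and $\cI$ the ideal of the closure of $Y$. After inverting finitely many primes, the algebra $\bigoplus_j\cI^j/\cI^{j+1}$ is flat over $\ZZ$, and there is $k\geq1$ such that $k\cL$ and $\cI\otimes k\cL$ are globally generated.

For any other prime number $q$, blow up the ideal $\cI+(q)$. This does not change the generic fiber. Let $E$ be the exceptional divisor. For rational $0<t\leq1/k$, put
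\[
\bar L_{q,t}=\bar L+t(\operatorname{div}(q)-E).
\]
It is relatively nef because $k\cL-E$ is generated by global sections near the fiber above $q$. It has non-negative degree on horizontal curves because $\operatorname{div}(q)-E$ is effective and vertical. So it is a nef adelic metric on $L$.

By flatness, $E$ is the reduction modulo $q$ of the projective completion of the normal cone of $\cI$. Let $\mathbf P\to Y$ be the generic fiber of this completion, and let $\xi$ be its tautological class, which corresponds to $-E|_E$. For $a+b+c=n+1$ and $c\geq1$, we have
\[
\bar M^a\cdot\bar L^b\cdot(-E)^c=-(M^a\cdot L^b\cdot\xi^{c-1}\cdot\mathbf P)\log q.
\]
This vanishes if $a+b>p$. If $a+b=p$ it equals $-(M^a\cdot L^b\cdot Y)\log q$, since $X$ is smooth and the generic fiber of $\mathbf P\to Y$ is a projective space. Twisting $\bar L$ by a constant does not change $J$, so the term $t\operatorname{div}(q)$ can be ignored. We find
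\[
J(\bar L_{q,t},\bar M)=J(\bar L,\bar M)+j(t)\log q,
\]
where $j$ is a polynomial independent of $q$, and
\[
j(t)=\frac1p\binom n{p-1}\Bigl(n\lambda\,(L^p\cdot Y)-p\,(M\cdot L^{p-1}\cdot Y)\Bigr)t^{n+1-p}+O(t^{n+2-p}).
\]
Fix a small $t$ with $j(t)<0$ and let $q\to\infty$. Then $J(\bar L_{q,t},\bar M)\to-\infty$, so (3) fails.
\end{proof}

\begin{expl}
Let $X$ be the blow-up of $\mathbb P^2$ at a point, with hyperplane class $H$ and exceptional curve $Y$. Take $M=2H-Y$ and $L=H-\epsilon Y$. Condition (1) for $Y$ reads $1\leq2\lambda\epsilon$, which fails for small $\epsilon>0$. Since \eqref{eq:homogeneous} implies $J\geq0$, that inequality does not hold on every surface.
\end{expl}

\subsection{Generalized Ceresa cycles}

\begin{proof}[Proof of Corollary~\ref{cor:ceresa}]
Put $N=2d+1\geq3$ and $\bar M=p_1^*\bar L+p_2^*\bar L=\frac12(\bar B^++\bar B^-)$. For $0\leq k\leq N$, set
\[
a_k=(\bar B^+)^k\cdot(\bar B^-)^{N-k}\cdot[V\times V],\qquad
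b_k=a_k-\frac{k\,a_N+(N-k)\,a_0}N.
\]
We claim that $b_k\geq0$. For rational $\epsilon>0$, the bundles $\bar B^\pm+\epsilon\bar M$ are nef with ample underlying bundles. These have the same degree on $V\times V$, because $\mathrm{id}\times[-1]$ exchanges them and $V^-$ is homologous to $V$. When all the geometric volumes agree, \eqref{eq:KT} reads
\[
\bar L_0\cdots\bar L_n\geq\frac1{n+1}\sum_i\bar L_i^{n+1}.
\]
Apply this on $V\times V$ to $k$ copies of $\bar B^++\epsilon\bar M$ and $N-k$ copies of $\bar B^-+\epsilon\bar M$. Letting $\epsilon\to0$ proves the claim.

The projection formula gives $a_N=\bar L^N\cdot[V*V]$, $a_0=\bar L^N\cdot[V*V^-]$, and
\[
\bar M^N\cdot[V\times V]=2\binom Nd\deg_L(V)\bigl(\bar L^{d+1}\cdot[V]\bigr).
\]
Expanding $\bar M^N$, we obtain
\begin{equation}\label{eq:defect}
\Delta_L(V)=\bar M^N\cdot[V\times V]-\frac{a_0+a_N}2=2^{-N}\sum_k\binom Nkb_k.
\end{equation}
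On the other hand, the $N$-th difference of an affine function of $k$ is zero. So \eqref{eq:gu} becomes
\begin{equation}\label{eq:alternating}
N!\,h_{\mathrm{BB},\mathcal F}(\mathrm{Ce}(V))=2^{-N}\sum_k(-1)^{d+1-k}\binom Nkb_k.
\end{equation}
The inequality follows by comparing \eqref{eq:defect} and \eqref{eq:alternating}.

Finally let $V=A'+x$, with $A'$ an abelian subvariety. After enlarging $K$, we may take $x$ in the complement of $A'$ with respect to $L$. Identify $V\times V$ with $A'\times A'$. Then $\bar B^+$ and $\bar B^-$ are the pull-backs of $p_1^*\bar L(4\hat h_L(x))$ and $p_2^*\bar L$ by the isogeny $(y,y')\mapsto(y+y',y-y')$, where $\hat h_L$ is the N\'eron--Tate height. Since $\bar L^{d+1}\cdot[A']=0$, we have $a_k=0$ for $k\neq d+1$. As $0<d+1<N$, also $b_k=0$ for $k\neq d+1$. Hence the right sides of \eqref{eq:defect} and \eqref{eq:alternating} agree.
\end{proof}

\end{document}
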